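\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[proposition]{Note}

\title[Ancona's Inequalities at the Spectral Radius]{Random Walk on a
Surface Group: A Short Proof of Ancona's Inequalities at the Spectral
Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 31C20, secondary 60J50 60B15}
\keywords{surface group, random walk, Green's function, Ancona
inequality, unit flow, Dirichlet energy}

\begin{document}

\begin{abstract}
A short proof is given of Lalley's theorem that, for simple random
walk on a surface group, Ancona's inequalities hold uniformly up to
the radius of convergence $R$ of the Green's function, and the Green's
function at $R$ decays exponentially. It is shown that the Wronskian
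of two Green's functions is a unit flow whose weighted energy is
uniformly bounded. Ancona's inequalities then follow from one
application of the Cauchy--Schwarz inequality in the Poincar\'e
disk. No barriers, superexponential estimates or induction on scales
are needed, and the argument applies in every genus $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Green's function and Martin boundary}
Let $\Gamma$ be a group with a finite symmetric generating set $A$,
and let $p$ be a probability distribution with support $A$ such that
$p(a)=p(a^{-1})$. The \emph{symmetric random walk} with \emph{step
distribution} $p$ moves from $u$ to $v$ with probability
$p(u,v):=p(u^{-1}v)$. If $p_n$ denotes its $n$-step transition
probabilities, its \emph{Green's function} is
\[
	G_r(x,y):=\sum_{n=0}^{\infty}p_n(x,y)\,r^n
	=G_r(y,x)=G_r(1,x^{-1}y).
\]
These power series have a common radius of convergence $R<\infty$, the
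reciprocal of the \emph{spectral radius}. Kesten \cite{kesten} showed
that $R>1$ whenever $\Gamma$ is nonamenable.

In this paper $\Gamma$ is a co-compact Fuchsian group, and hence
nonamenable. The leading example is \emph{simple} random walk on the
\emph{surface group}
\[
	\Gamma_g=\langle a_1,b_1,\dotsc,a_g,b_g \mid
	[a_1,b_1]\dotsb[a_g,b_g]=1\rangle,\qquad g\geq 2,
\]
for which $p$ is uniform on $A=\{a_i^{\pm1},b_i^{\pm1}\}$.

For $r<R$, Ancona \cite{ancona} identified the Martin boundary for
$r$-harmonic functions on a hyperbolic group with its Gromov
boundary. He did so by proving that
\begin{equation}\label{eq:ancona}
	G_r(x,y)\leq C\,G_r(x,z)\,G_r(z,y)
\end{equation}
whenever $z$ lies on a geodesic from $x$ to $y$ in the Cayley
graph. His constant $C$ depends on $r$, and his method gives no
control over it as $r\uparrow R$.

\subsection{Ancona's inequalities at the spectral radius}
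Such control is the main result of Lalley's paper
\cite[Theorem~1.4]{lalley}, which treats simple random walk on
$\Gamma_g$ for large $g$. It is the starting point for the study made
there of the Martin boundary at $R$ and of the singularity of $G_r$ at
$r=R$; those applications will not be repeated here. The object of
this paper is a new proof of that result, in the following form.

\begin{theorem}\label{theorem:main}
Consider a symmetric random walk, as above, on a co-compact Fuchsian
group; for instance, simple random walk on $\Gamma_g$ for any $g\geq2$.
\begin{enumerate}
\item[(A)] There exist $C<\infty$ and $\varrho<1$ such that
$G_R(x,y)\leq C\varrho^{d(x,y)}$ for all $x,y$, where $d$ is the word
metric.
\item[(B)] For each $r_0\in(0,1]$ there is a single constant
$C<\infty$ with which \eqref{eq:ancona} holds for all $r\in[r_0,R]$.
\end{enumerate}
\end{theorem}

\begin{note}\label{note:range}
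In \cite{lalley} the uniformity in (B) is stated for $r\leq R$ and
proved for $1\leq r\leq R$, which is the case $r_0=1$. Some lower
bound on $r$ is necessary: section~\ref{ssec:small} shows that on
$\Gamma_g$ the best constant in \eqref{eq:ancona} is unbounded as
$r\downarrow0$.
\end{note}

\begin{note}\label{note:earlier}
Lalley's theorem was extended to co-compact Fuchsian groups by
Gou\"ezel and Lalley \cite{gouezel-lalley}, and to all nonelementary
hyperbolic groups by Gou\"ezel \cite{gouezel}, who also removed the
symmetry hypothesis in the Fuchsian case; see also
\cite{gouezel:jumps}. So it is the proof that is new here, not the
theorem. The earlier proofs share a plan with three stages. First,
\emph{barriers} that are costly to cross are constructed: in
\cite{lalley} from embedded trees and large-genus estimates, and in
\cite{gouezel} by a random choice, after a bound on the sums of
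$G_R^2$ over spheres has been proved. Second, the barriers are used to
show that paths avoiding a large ball about $z$ have
superexponentially small weight. Third, a recursion over scales turns
this absolute bound into the relative bound \eqref{eq:ancona}. None of
these stages occurs below.
\end{note}

The proof runs as follows. Choose a path from $x$ to $y$ at random, in
proportion to its contribution to $G_r(x,y)$. Inequality
\eqref{eq:ancona} says that the mean number of visits to $z$ is
bounded below. The mean net numbers of crossings of the edges form a
unit flow from $x$ to $y$, and one summation by parts bounds a
weighted energy of this flow (section~\ref{sec:flow}). Now draw the
Cayley graph in the unit disk with $z$ at the center. The flow must
cover the \emph{Euclidean} distance from $x$ to $y$, which is bounded
below. The edges far from the center are too short to contribute much,
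so a definite amount of flow passes near $z$
(section~\ref{sec:ancona}).

\begin{note}\label{note:credit}
The ingredients have precedents, although I have not seen them
combined to prove \eqref{eq:ancona}. Unit flows, and their description
by net crossings, are standard \cite{doyle-snell}. Testing a conserved
flux against functions of the ratio of two positive solutions is the
idea behind the coarea computations for optimal Hardy weights of
Devyver, Fraas and Pinchover \cite{dfp} and of Keller, Pinchover and
Pogorzelski \cite{kpp}. Benjamini and Schramm \cite{benjamini-schramm}
exploited the finite Dirichlet energy of the Euclidean position for
graphs packed in the disk, and the use of Cauchy--Schwarz below is a
form of the classical length--area method. Lengths that shrink with
the distance from $z$ enter earlier proofs of Ancona-type inequalities
as the visual angle \cite{gouezel} and the Floyd metric \cite{ggpy}.
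The facts in section~\ref{sec:prelim} are all known, and it is pointed
out in \cite{lalley} that (A) can be deduced from (B).
\end{note}

\subsection{Standing conventions}
Write $|u|=d(1,u)$. An \emph{edge} is an ordered pair $(u,v)$ with
$p(u,v)>0$, and $\sum_{(u,v)}$ denotes a sum over edges. For a
function $f$ on $\Gamma$, put $\nabla f(u,v)=f(v)-f(u)$. Three results
are used without proof: Kesten's theorem, and the two standard facts
about quasi-isometries stated in section~\ref{ssec:action}.

\section{Green's function: preliminaries}\label{sec:prelim}

\subsection{Sums over paths}
Give a path $(u_0,\dotsc,u_n)$ the \emph{weight}
$\prod_{i<n}rp(u_i,u_{i+1})$, so that $G_r(x,y)$ is the total weight
of the paths from $x$ to $y$. Let $0<r<R$. Splitting off the last step
of a path and using the symmetry of $p$ gives
\begin{equation}\label{eq:resolvent}
	\sum_v rp(u,v)\,G_r(x,v)=G_r(x,u)-\mathbf{1}_{\{u=x\}}.
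\end{equation}
In particular,
\begin{equation}\label{eq:onestep}
	rp(u,v)\,G_r(x,v)\leq G_r(x,u).
\end{equation}
Fix $r_0\in(0,1]$ and set $\kappa=-\log(r_0\min_{a\in A}p(a))$.
Iterating \eqref{eq:onestep} in both directions along a geodesic from
$1$ to $u$ yields the \emph{Harnack inequality}
\begin{equation}\label{eq:harnack}
	e^{-\kappa|u|}\leq \frac{G_r(x,u)}{G_r(x,1)}\leq e^{\kappa|u|}
	\qquad (r_0\leq r<R).
\end{equation}

\subsection{First passage}
Let $F_r(x,u)$ be the total weight of the paths from $x$ that end at
their first visit to $u$; thus $F_r(u,u)=1$. Cutting at that visit
shows that the paths from $x$ to $y$ which visit $u$ have total weight
$F_r(x,u)G_r(u,y)$. Hence $G_r(x,u)=F_r(x,u)G_r(1,1)$, and
\begin{equation}\label{eq:super}
	G_r(x,u)\,G_r(u,y)\leq G_r(1,1)\,G_r(x,y).
\end{equation}
The case $y=x$ gives $G_r(x,u)\leq G_r(1,1)$. The next lemma goes back
to Guivarc'h (see \cite[Theorem~7.8]{woess}); a proof is included for
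completeness.

\begin{lemma}\label{lemma:finite}
$M:=G_R(1,1)$ is finite.
\end{lemma}

\begin{proof}
Let $F(u)=\lim_{r\uparrow R}F_r(1,u)\leq1$. Then $F(1)=1$,
$F(u^{-1})=F(u)$, and $F(ua)\geq F(u)F(a)$ by \eqref{eq:super}.
Suppose that $M=\infty$. Dividing \eqref{eq:resolvent} by $G_r(1,1)$
and letting $r\uparrow R$ gives $R\sum_a p(a)F(ua)=F(u)$ for all $u$.
In particular $R\sum_a p(a)F(a)=1$, and so $F(ua)=F(u)F(a)$ for all
$u\in\Gamma$ and $a\in A$. Taking $u=a^{-1}$ gives $F(a)=1$. Thus
$R=1$, contrary to Kesten's theorem.
\end{proof}

\subsection{Backscattering}
The following observation is from \cite{lalley}. At $r=R$, the loops
based at $1$ that visit $u$ have total weight
$F_R(1,u)G_R(u,1)=G_R(1,u)^2/M$, and each has at least $2|u|$
steps. Since the series for $M$ converges,
\begin{equation}\label{eq:vanish}
	G_R(1,u)^2\leq M\sum_{n\geq2|u|}p_n(1,1)R^n\longrightarrow0
	\qquad\text{as }|u|\to\infty.
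\end{equation}

\section{An a priori energy estimate}\label{sec:flow}

\subsection{The flow from $x$ to $y$}
Fix $r\in[r_0,R)$ and $x,y\in\Gamma$. Abbreviate $h_x=G_r(x,\cdot)$
and $h_y=G_r(y,\cdot)$, and define, on vertices and on edges
respectively,
\[
	V(u)=\frac{h_x(u)h_y(u)}{G_r(x,y)},\qquad
	J(u,v)=rp(u,v)\,\frac{h_x(u)h_y(v)-h_x(v)h_y(u)}{G_r(x,y)}.
\]
These are the mean numbers of visits and of net crossings mentioned in
the introduction, but only the formulas will be used. By
\eqref{eq:super} and \eqref{eq:harnack},
\begin{equation}\label{eq:V}
	V(u)\leq M \qquad\text{and}\qquad V(u)\leq e^{2\kappa|u|}V(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:J}
	J(u,v)=V(u)(\alpha-\beta),\quad\text{where}\quad
	\alpha=\frac{rp(u,v)h_y(v)}{h_y(u)},\quad
	\beta=\frac{rp(u,v)h_x(v)}{h_x(u)}.
\end{equation}
Both $\alpha$ and $\beta$ lie in $(0,1]$, by \eqref{eq:onestep}, so
\begin{equation}\label{eq:JV}
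	|J(u,v)|\leq V(u).
\end{equation}

\begin{lemma}\label{lemma:flow}
For every bounded function $f:\Gamma\to\mathbb{C}$,
\begin{equation}\label{eq:flow}
	\sum_{(u,v)}J(u,v)\,\nabla f(u,v)=2\bigl(f(y)-f(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $r<R$, the sum $\sum_u h_x(u)h_y(u)=\sum_n(n+1)p_n(x,y)r^n$ is
finite, so $J$ is absolutely summable by \eqref{eq:JV}. By
\eqref{eq:resolvent},
\[
	\sum_v J(u,v)
	=\frac{h_y(u)\mathbf{1}_{\{u=x\}}-h_x(u)\mathbf{1}_{\{u=y\}}}{G_r(x,y)}
	=\mathbf{1}_{\{u=x\}}-\mathbf{1}_{\{u=y\}}.
\]
Because $J(v,u)=-J(u,v)$, the left side of \eqref{eq:flow} equals
$-2\sum_u f(u)\sum_v J(u,v)$, and the lemma follows.
\end{proof}

\subsection{Energy of the flow}

\begin{proposition}\label{proposition:energy}
For all $x,y\in\Gamma$ and $r\in[r_0,R)$,
\[
	\sum_{(u,v)}\frac{J(u,v)^2}{(1+|u|)^2}
	\leq K:=2\pi M(1+4\kappa^2).
\]
\end{proposition}

\begin{proof}
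Set
\[
	\psi(u)=\log\frac{h_y(u)}{h_y(1)}-\log\frac{h_x(u)}{h_x(1)},
\]
so that $|\psi(u)|\leq2\kappa|u|$ by \eqref{eq:harnack}. Consider an
edge $(u,v)$. In the notation of \eqref{eq:J},
$\nabla\psi=\log\alpha-\log\beta$. The logarithm has derivative at
least $1$ on $(0,1]$, and $V(u)\leq M$, so on this edge
\[
	J^2=V(u)^2(\alpha-\beta)^2
	\leq M\,V(u)(\alpha-\beta)(\log\alpha-\log\beta)
	=M\,J\,\nabla\psi .
\]
Now let $f=\arctan\psi$. By the mean value theorem,
$\nabla\psi=(1+t^2)\nabla f$ for some $t$ between $\psi(u)$ and
$\psi(v)$. In particular $J\,\nabla f\geq0$, and since
$|t|\leq2\kappa(1+|u|)$,
\[
	\frac{J^2}{(1+|u|)^2}\leq M(1+4\kappa^2)\,J\,\nabla f .
\]
Sum over all edges and apply Lemma~\ref{lemma:flow}, noting that
$f(y)-f(x)\leq\pi$.
\end{proof}

\section{The Ancona inequalities}\label{sec:ancona}

\subsection{The orbit of $\Gamma$ in the Poincar\'e disk}
\label{ssec:action}
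Let $\Gamma$ act on the unit disk $\mathbb{D}\subset\mathbb{C}$ with
the hyperbolic metric $2|dw|/(1-|w|^2)$. After a conjugation we may
assume that $0$ has trivial stabilizer, so that the orbit map
$\varphi(u)=u(0)$ is injective. Let $\|u\|$ be the hyperbolic distance
from $0$ to $\varphi(u)$. The two standard facts needed are these.
\begin{enumerate}
\item[(i)] The map $\varphi$ is a quasi-isometry from $(\Gamma,d)$ to
the hyperbolic plane (\v{S}varc--Milnor lemma,
\cite[I.8.19]{bridson-haefliger}). In particular,
$|u|\leq C(1+\|u\|)$ for some constant $C$.
\item[(ii)] There is $D<\infty$ such that, if $z$ lies on a geodesic
from $x$ to $y$ in the Cayley graph, then $\varphi(z)$ is within
hyperbolic distance $D$ of the hyperbolic segment joining $\varphi(x)$
to $\varphi(y)$ (stability of quasi-geodesics,
\cite[III.H.1.7]{bridson-haefliger}).
\end{enumerate}
From now on $\varphi$ is regarded as a bounded complex-valued
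function, so that $|\varphi(y)-\varphi(x)|$ is a Euclidean distance.

\begin{lemma}\label{lemma:geometry}
\textup{(a)} There is $\delta>0$ such that
$|\varphi(y)-\varphi(x)|\geq\delta$ whenever $x\neq y$ and $1$ lies on
a geodesic from $x$ to $y$.

\textup{(b)} $\sum_{(u,v)}(1+|u|)^2\,|\nabla\varphi(u,v)|^2<\infty$.
\end{lemma}

\begin{proof}
(a) The hyperbolic segment joining $\varphi(x)$ to $\varphi(y)$ is
either straight or a circular arc shorter than a semicircle, so its
Euclidean diameter is $|\varphi(y)-\varphi(x)|$. By (ii) it meets the
disk $\{|w|\leq s\}$, where $s=\tanh(D/2)<1$. Hence either
$|\varphi(y)-\varphi(x)|\geq(1-s)/2$, or $\varphi(x)$ and $\varphi(y)$
are distinct members of the finite set of orbit points in
$\{|w|\leq(1+s)/2\}$.

(b) At hyperbolic distance $t$ from $0$ one has
$1-|w|^2=\cosh^{-2}(t/2)\leq4e^{-t}$. The images of the two ends of an
edge are a bounded hyperbolic distance apart, so
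$|\nabla\varphi(u,v)|\leq Ce^{-\|u\|}$. Hyperbolic disks of a fixed
small radius about the orbit points are disjoint, and a disk of radius
$t$ has area $2\pi(\cosh t-1)$, so at most $Ce^n$ elements $u$ have
$\|u\|<n$. By (i), the edges with $n-1\leq\|u\|<n$ therefore
contribute $O(n^2e^{n}e^{-2n})$ to the sum, and this is summable in
$n$.
\end{proof}

\subsection{Ancona's inequality: Proof of
Theorem~\ref{theorem:main}(B)}\label{ssec:proofB}
By Lemma~\ref{lemma:geometry}(b) there is an integer $N$ such that
\[
	\sum_{(u,v):\,|u|>N}(1+|u|)^2\,|\nabla\varphi(u,v)|^2
	\leq\delta^2/K .
\]
Let $E$ be the number of edges $(u,v)$ with $|u|\leq N$. Both $N$ and
$E$ depend only on the group, the walk and $r_0$.

Let $z$ lie on a geodesic from $x$ to $y$, and let $r\in[r_0,R)$. By
translation invariance we may assume that $z=1$. We may also assume
that $x\neq y$, since otherwise \eqref{eq:ancona} holds with $C=1$.
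Apply Lemma~\ref{lemma:flow} to $f=\varphi$. By
Lemma~\ref{lemma:geometry}(a),
\[
	2\delta\leq2\,|\varphi(y)-\varphi(x)|
	\leq\sum_{(u,v):\,|u|\leq N}|J|\,|\nabla\varphi|
	+\sum_{(u,v):\,|u|>N}|J|\,|\nabla\varphi| .
\]
By the Cauchy--Schwarz inequality and
Proposition~\ref{proposition:energy}, the second sum is at most
$K^{1/2}(\delta^2/K)^{1/2}=\delta$. In the first sum
$|\nabla\varphi|\leq2$, and $|J|\leq e^{2\kappa N}V(1)$ by
\eqref{eq:JV} and \eqref{eq:V}. Consequently,
\[
	\frac{G_r(x,1)\,G_r(1,y)}{G_r(x,y)}=V(1)
	\geq\frac{\delta}{2Ee^{2\kappa N}} .
\]
This is \eqref{eq:ancona} for $r_0\leq r<R$, with a constant
independent of $r$. The case $r=R$ follows by monotone
convergence. \qed

\subsection{Exponential decay: Proof of
Theorem~\ref{theorem:main}(A)}\label{ssec:proofA}
Let $C$ be a constant for which \eqref{eq:ancona} holds at $r=R$. By
\eqref{eq:vanish} there is $\ell\geq1$ such that $CG_R(x,z)\leq1/2$
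whenever $d(x,z)=\ell$. If $d(x,y)\geq\ell$, take $z$ at distance
$\ell$ from $x$ on a geodesic to $y$. Then \eqref{eq:ancona} gives
$G_R(x,y)\leq\frac12G_R(z,y)$. Repeating this, and using $G_R\leq M$
at the last step, we obtain
\[
	G_R(x,y)\leq M\,2^{-\lfloor d(x,y)/\ell\rfloor}.
\]
This completes the proof of Theorem~\ref{theorem:main}. \qed

\begin{note}\label{note:dimension}
The dimension of the hyperbolic plane was used only in
Lemma~\ref{lemma:geometry}(b), where the squared edge length $e^{-2n}$
outweighs the number $e^n$ of orbit points. For a co-compact lattice
in a hyperbolic space of higher dimension the series diverges. Thus
the argument as it stands does not give Gou\"ezel's theorem for
general hyperbolic groups.
\end{note}

\subsection{Small values of $r$}\label{ssec:small}
This last section justifies Note~\ref{note:range}. It plays no part in
the proof of Theorem~\ref{theorem:main}.

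\begin{proposition}\label{proposition:small}
For simple random walk on $\Gamma_g$, there is no constant $C$ with
which \eqref{eq:ancona} holds for all $r\in(0,1]$.
\end{proposition}

\begin{proof}
Let $\nu(x,y)$ be the number of geodesics from $x$ to $y$. As
$r\downarrow0$, we have $G_r(x,y)\sim\nu(x,y)(r/4g)^{d(x,y)}$. So such
a constant would give $\nu(x,y)\leq C\nu(x,z)\nu(z,y)$ for every $z$
on a geodesic from $x$ to $y$. Applied at both ends of an edge, this
shows that an edge lying on one geodesic from $x$ to $y$ lies on a
fraction at least $C^{-2}$ of them.

The Cayley graph of $\Gamma_g$ is the $1$-skeleton of a tiling of the
hyperbolic plane by regular $4g$-gons. Call the perpendicular bisector
of an edge a \emph{wall}. A wall runs along a chain of tiles, through
their centers and the midpoints of opposite sides. So walls contain no
vertices, and each edge crosses exactly one wall. Take $n$ consecutive
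tiles along a wall $W$, and let $e_0,\dotsc,e_n$ be the successive
sides of these tiles that $W$ bisects. Let $x$ and $y$ be endpoints of
$e_0$ and $e_n$ on opposite sides of $W$. Let $\gamma_i$ be the path
that follows the boundary of the chain from $x$ to $e_i$ on one side
of $W$, traverses $e_i$, and follows the boundary on the other side to
$y$. Its length is $(2g-1)n+1$.

The path $\gamma_i$ crosses $W$ and, for each of the $n$ tiles, the
$2g-1$ other walls through its center. These $(2g-1)n+1$ walls are
distinct, because a wall other than $W$ meets $W$ at most once. Each
is therefore crossed exactly once, and so separates $x$ from $y$. It
follows that every $\gamma_i$ is a geodesic, and that every geodesic
from $x$ to $y$ crosses $W$ only once. Thus each $e_i$ lies on some
geodesic from $x$ to $y$, and no such geodesic contains two of
them. Hence $(n+1)C^{-2}\leq1$, which is false for large $n$.
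\end{proof}

\end{document}
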